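\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand\labelenumi{\normalfont(\roman{enumi})}
\let\le\leqslant
\let\ge\geqslant
\let\sm\smallsetminus
\let\mf\mathfrak
\let\wt\widetilde
\let\ovl\overline
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\newcommand\q{\mf q}
\newcommand\p{\mf p}
\newcommand\m{\mf m}
\newcommand\g{\mf g}
\newcommand\gs{\mf g^{\mathrm{sh}}}
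\newcommand\fa{\mf a}
\newcommand\fb{\mf b}
\newcommand\Lv{\mathcal L}
\newcommand\Gmin{\Gamma_{\min}}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}

\title[Normal structure of locally isotropic reductive groups]
{Normal structure of locally isotropic reductive groups over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a reductive group scheme with irreducible root system over a commutative ring $R$.
We classify the subgroups of $G(R)$ normalized by the elementary subgroup $E(R)$, assuming only that
$G$ has isotropic rank at least 2 locally in the Zariski topology and that $E(R)$ is perfect.
The structure constants need not be invertible, and $G$ need not have a proper parabolic subgroup.
Every such subgroup lies in exactly one sandwich $E(R,\Lv)\le\dots\le C(R,\Lv)$, where the level
$\Lv$ is an ideal, an admissible pair of ideals, or a form ideal of an Azumaya algebra with
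symplectic involution. The main step is to show that, over a finitely generated ring, these subgroups
are determined up to a central factor by their images over finite quotient rings.
\end{abstract}

\maketitle

%%==========================================================
\section{Introduction}

J.~Tits~\cite{Tits} proved that the elementary subgroup of an isotropic absolutely almost simple group
over a field is simple modulo its center, apart from a few groups over $\F_2$ and $\F_3$.
Over a ring, congruence subgroups appear, and simplicity is replaced by the sandwich classification
that goes back to H.~Bass~\cite{Bass}.
A.~Stavrova and A.~Stepanov~\cite{SS} established this classification for a reductive group scheme
over a commutative ring $R$ under two hypotheses: the derived group contains a split torus of
rank~2 defined over $R$, and the structure constants are invertible in $R$.
The first hypothesis excludes, for instance, the automorphism group of an indecomposable projective module.
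The second one excludes every group over $\Z$ with roots of two lengths.
In this paper we replace the first hypothesis by its local version and remove the second.

Let $G$ be a reductive group scheme over $R$ whose geometric fibers all have the same irreducible
root system $\Phi$. We say that $G$ has \emph{local isotropic rank} $\ge2$ if the derived group of
$G_{R_\m}$ contains $(\mathbb G_m)^2$ for every maximal ideal $\m$ of $R$.
In this situation E.~Voronetsky~\cite{Vor1} constructed a normal subgroup $E(R)$ of $G(R)$, the elementary subgroup.
If $G$ has a proper parabolic subgroup $P$, then $E(R)$ is the group $E_P(R)$ of~\cite{PS},
generated by the $R$-points of the unipotent radicals $U_{P^\pm}$ of $P=P^+$ and of an opposite
parabolic subgroup. The group $E(R)$ is perfect if and only if the following condition holds.
\begin{itemize}
\item[(P)] If $\Phi$ is of type $B_2=C_2$ or $G_2$, then $R$ has no residue field with two elements.
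\end{itemize}

Let $p\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots of $\Phi$.
For an ideal $\fa$ let $\fa_p$ be the ideal generated by all $pa$ and $a^p$ with $a\in\fa$.
Let $\pi\colon\wt G\to G$ be the simply connected cover of the derived group. A \emph{level} is
\begin{itemize}
\item an ideal of $R$, if $\Phi$ is simply laced;
\item a pair of ideals $(\fa,\fb)$ with $\fa_p\subseteq\fb\subseteq\fa$, if $\Phi$ is $B_\ell$ ($\ell\ge3$), $F_4$, or $G_2$;
\item a form ideal $(\fa,\Gamma)$ of the Azumaya algebra with involution $(A,\sigma)$ such that
$\wt G=\Sp(A,\sigma)$, if $\Phi$ is $C_\ell$ ($\ell\ge2$).
\end{itemize}
In \S\ref{sec:levels} we attach to a level $\Lv$ a normal subgroup $\wt G(R,\Lv)$ of $\wt G(R)$, given by
explicit congruences. The group $G(R)$ acts on the elementary subgroup $\wt E(R)$ of $\wt G(R)$, and we put
$$
E(R,\Lv)=\pi\bigl[\wt G(R,\Lv),\wt E(R)\bigr],\qquad
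C(R,\Lv)=\bigl\{g\in G(R)\bigm| [g,\wt E(R)]\le\wt G(R,\Lv)\bigr\}.
$$
Every ideal $\q$ defines a level $\Lv_\q$. As usual, $G(R,\q)$ and $C(R,\q)$ are the preimages in $G(R)$
of the identity and of the center of $G(R/\q)$, and $E_P(R,\q)$ is the normal closure in $E(R)$
of the two groups $U_{P^\pm}(\q)=U_{P^\pm}(R)\cap G(R,\q)$.

Our main result is as follows.

\begin{thm}\label{thm:main}
Let $G$ be a reductive group scheme of local isotropic rank $\ge2$ with irreducible root system
over a commutative ring $R$. Assume {\rm(P)}.
\begin{enumerate}
\item For every level $\Lv$ one has $[C(R,\Lv),E(R)]=[E(R,\Lv),E(R)]=E(R,\Lv)$.
\item A subgroup $H\le G(R)$ is normalized by $E(R)$ if and only if there is a level $\Lv$ such that
$$E(R,\Lv)\le H\le C(R,\Lv).$$
This level is unique.
\item For an ideal $\q$ one has $C(R,\Lv_\q)=C(R,\q)$ and $E(R,\Lv_\q)=[G(R,\q),E(R)]$.
If $G$ has a proper parabolic subgroup $P$, then $E(R,\Lv_\q)=E_P(R,\q)$.
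\end{enumerate}
\end{thm}

If $r\in prR+r^pR$ for all $r\in R$, in particular if $p$ is invertible, then every level is of the form $\Lv_\q$.
So Theorem~\ref{thm:main} contains the main theorem of~\cite{SS}; for reducible or nonconstant root systems see the
remark at the end of the paper.

Neither hypothesis can be dropped. The classification fails for $\SL_2(\Z)$. If (P) is violated, then $E(R)$ maps
onto $\Sp_4(\F_2)$ or $G_2(\F_2)$. Hence it has a subgroup of index 2, which is noncentral modulo every maximal
ideal and yet does not contain $E(R)$. We do not list the normal subgroups in this exceptional case.
However, the following theorem, on which the proof of Theorem~\ref{thm:main} rests, covers it as well.
Put $E'(R)=[E(R),E(R)]$, so that $E'(R)=E(R)$ under (P).

\begin{thm}\label{thm:closed}
Let $R$ be a finitely generated $\Z$-algebra and $G$ a semisimple group scheme over $R$ of local isotropic
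rank $\ge2$ with irreducible root system. Let $H\le G(R)$ be normalized by $E'(R)$.
If $g\in H\cdot G(R,I)$ for every ideal $I$ of finite index in $R$, then $[g,E'(R)]\le H$.
\end{thm}

The earlier results closest to ours are the following.
\begin{itemize}
\item For Chevalley groups of rank $\ge2$ the classification is due to E.~Abe and K.~Suzuki~\cite{Abe69,AS,Abe89}
and L.~Vaserstein~\cite{Vas86}. Abe introduced admissible pairs, and the corresponding relative subgroups
were studied further in~\cite{HPV}. The split groups violating (P) were treated by
D.~Costa and G.~Keller~\cite{CK1,CK2}.
\item Form ideals and their congruence subgroups are due to A.~Bak, see~\cite{BV}.
Bak and R.~Preusser~\cite{BP} obtained the classification for odd unitary groups of rank $\ge3$ without
inverting~2.
\item The theorem of Stavrova and Stepanov~\cite{SS} was extended by L.~Danilevich~\cite{Dan}
to odd orthogonal groups of global Witt index $\ge2$ with 2 not invertible.
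\item Voronetsky~\cite[\S1]{Vor2} records that the classification remained open, even over local rings, for twisted
symplectic groups of isotropic rank 2 with 2 not invertible, and that the list of levels was in part conjectural.
We know of no earlier general classification for groups without proper parabolic subgroups.
\item For normal subgroups of finite index in $E(R)$, Theorem~\ref{thm:closed} amounts to the centrality of the
congruence kernel. This was known for Chevalley groups~\cite{RR} and for groups of isotropic rank $\ge2$ with
invertible structure constants~\cite{Sta}.
\end{itemize}

We prove Theorem~\ref{thm:closed} by Noetherian induction, which reduces it to two statements over the field of
fractions of a domain (\S\S\ref{sec:field} and~\ref{sec:linear}). The first is in the spirit of the work of
M.\,S.~Raghunathan on arithmetic groups~\cite{Rag}, see also~\cite{Vas85}, and uses Stepanov's generic
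element~\cite{Step}. Over a finite local ring a group with roots of two lengths is split. Thus
Theorem~\ref{thm:closed} reduces the classification to Abe's theorem and to the simply laced case of~\cite{SS},
both for finite local rings only. No computation with the commutator formula for relative roots is needed.
On the other hand, for nonsplit groups and levels other than $\Lv_\q$ the method describes $E(R,\Lv)$ only as a commutator
subgroup, not by root generators.

%%==========================================================
\section{Basic notation and conventions}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
\begin{equation}\label{eq:comm}
[xy,z]={}^x[y,z]\cdot[x,z],\qquad [x,yz]=[x,y]\cdot{}^y[x,z].
\end{equation}
If $x$ acts on a group $E$ by an automorphism, then $[x,e]$ means $x(e)e^{-1}$. For a set $X$ of such elements,
$[X,E]$ is the subgroup generated by all $[x,e]$. A subgroup $N\le E$ is called \emph{$E$-perfect} if $[N,E]=N$.
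We shall often use the following standard fact.

\begin{lem}\label{lem:perfect}
If $E$ is perfect, then $[X,E]$ is a normal $E$-perfect subgroup of $E$.
\end{lem}

\begin{proof}
Normality follows from the second identity in~\eqref{eq:comm}. The same identity shows that, modulo $[[X,E],E]$,
the map $e\mapsto[x,e]$ is a homomorphism from $E$ to an abelian group. Hence it is trivial.
\end{proof}

The word ring means a commutative unital ring, and \emph{finitely generated} means finitely generated over $\Z$.
A finitely generated ring $R$ is Noetherian and its quotients by powers of maximal ideals are finite.
Denote by $R^{[m]}$ the subring additively generated by the $m$-th powers. Then $R$ is a finite $R^{[m]}$-module,
and $R^{[m]}$ is finitely generated by the Artin--Tate lemma.

Reductive group schemes are understood as in~\cite{SGA}. We write $Z(G)$ for the scheme center of $G$ and
$\g$ for $\Lie(G)(R)$. The scheme $Z(G)$ is the kernel of the adjoint action~\cite[Proposition~3.3.8]{Conrad}.
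If $y\in G(R[t])$ and $y(0)=1$, then the image of $y$ in $G(R[t]/(t^2))$ is an element $Y$ of $\g$,
which we call the \emph{tangent} of $y$.

%%==========================================================
\section{Elementary subgroup of a locally isotropic group}

Let $G$ be a reductive group scheme over $R$ of local isotropic rank $\ge2$ with irreducible root system.
This property, as well as (P), passes to all $R$-algebras.
The next theorem collects what we need from~\cite[Theorems~2--4]{Vor1} and~\cite[\S\S3--5]{Vor2}.
It extends results of~\cite{PS,LS}.

\begin{thm}\label{thm:E}
\begin{enumerate}
\item There is a morphism $\tau\colon\mathbb A^n_R\to G$ such that, for every $R$-algebra $R'$, the elementary
subgroup $E(R')$ of $G_{R'}$ is generated by the image of $(R')^n$ under $\tau$.
\item The group $E(R)$ is stable under all automorphisms of the group scheme $G$; in particular, it is normal in $G(R)$.
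It is the image of $\wt E(R)$.
\item If $P$ is a proper parabolic subgroup of $G$, then $E(R)=E_P(R)$.
\item The group $E'(R)$ is perfect. Under {\rm(P)} the group $E(R)$ is perfect.
\end{enumerate}
\end{thm}

By (i), the functors $E$ and $E'$ take surjections of $R$-algebras to surjections of groups and commute with
directed unions.

The ring $R$ is a directed union of finitely generated subrings $R_i$ such that $G$ comes from a group of local
isotropic rank $\ge2$ over the smallest of them. Indeed, the split tori are defined over finitely many principal
localizations covering $\operatorname{Spec}R$, so only finitely many elements of $R$ are involved.
If (P) holds for $R$, we may assume that it holds for all $R_i$, because the absence of residue fields $\F_2$
means that the elements $r^2-r$ generate the unit ideal. The notation $R=\bigcup R_i$ always refers to such a union.

\begin{lem}\label{lem:center}
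The centralizer of $E(R)$ in $G(R)$ is $Z(G)(R)$.
\end{lem}

\begin{proof}
If $G$ has a proper parabolic subgroup, in particular if $R$ is finite, this is~\cite[Theorem~1]{KS}.
In general we may assume that $R$ is finitely generated. An element centralizing $E(R)$ lies in $Z(G)$ modulo
every ideal of finite index, and the intersection of these ideals is zero.
\end{proof}

%%==========================================================
\section{Levels and congruence subgroups}\label{sec:levels}

In this section $G$ is simply connected with irreducible root system $\Phi$ of rank $\ge2$.
The system $B_2$ is regarded as $C_2$. Levels are ordered by componentwise inclusion.

Suppose first that $\Phi$ is not of type $C_\ell$. If $G$ is split, choose a Chevalley basis of $\g$,
consisting of the root vectors $e_\alpha$ and the simple coroots $h_\beta$. Call a basis vector short or long
according to its index; for $p=1$ all are long. Let $\gs$ be the span of $p\g$ and the short basis vectors.
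It is a Lie ideal, stable under the automorphism group scheme of $G$: for $p>1$ its reduction modulo $p$ is the Lie
algebra of the kernel of the very special isogeny~\cite[\S7.1]{CGP}.
By descent, $\gs$ is defined for every $G$. Put
$$
\g^\circ=\{f\in\g^\vee\mid f(\gs)\subseteq pR\}.
$$
In the split case $\g^\circ$ is spanned by $p\g^\vee$ and the coordinate functions at the long basis vectors.
Consequently $\gs$ and $\g^\circ$ are finitely generated, and after any base change the corresponding
modules are spanned by their images.

\begin{defn}
If $\Phi\ne C_\ell$, a \emph{level} is a pair of ideals $\Lv=(\fa,\fb)$ with $\fa_p\subseteq\fb\subseteq\fa$.
Its congruence subgroup is
$$
G(R,\Lv)=\{g\in G(R)\mid (g-1)\g\subseteq\fa\gs+\fb\g\}.
$$
For an ideal $\q$ we put $\Lv_\q=(\q,\q)$.
\end{defn}

For $p=1$ this forces $\fa=\fb$. The group $G(R,\Lv)$ is the kernel of an action of $G(R)$, so it is normal.
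Using coordinates and faithfully flat descent, we see that $g\in G(R,\Lv)$ if and only if for all $x\in\g$
\begin{equation}\label{eq:coord}
f(gx-x)\in\fa\ \text{ for }f\in\g^\vee,\qquad f(gx-x)\in\fb\ \text{ for }f\in\g^\circ.
\end{equation}

Now let $\Phi=C_\ell$. Then $G(R)=\{g\in A\mid\sigma(g)g=1\}$, where $(A,\sigma)$ is an \'etale twisted form of
the matrix algebra of degree $2\ell$ with the involution $\sigma(x)=J^{-1}x^{T}J$, and $J$ is the standard alternating
matrix. The Lie algebra $\g=\{x\in A\mid\sigma(x)=-x\}$ is a direct summand of $A$.
There is $z\in A$ with $z+\sigma(z)=1$, because this linear equation is solvable in the split case.
For $g\in G(R)$ put
$$
\theta(g)=\sigma(g)zg-z\in\g .
$$
For an ideal $\fa$ let $\Gmin(\fa)$ be the additive group generated by the elements $w-\sigma(w)$ and $\sigma(w)xw$,
where $w\in\fa A$ and $x\in\g$. Note that $\fa_2\g\subseteq\Gmin(\fa)\subseteq\fa\g$.

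\begin{defn}
If $\Phi=C_\ell$, a \emph{level} is a pair $\Lv=(\fa,\Gamma)$, where $\fa$ is an ideal of $R$ and $\Gamma$ is an additive
group such that $\Gmin(\fa)\subseteq\Gamma\subseteq\fa\g$ and $\sigma(w)\Gamma w\subseteq\Gamma$ for all $w\in A$.
Its congruence subgroup is
$$
G(R,\Lv)=\{g\in G(R,\fa)\mid\theta(g)\in\Gamma\}.
$$
For an ideal $\q$ we put $\Lv_\q=(\q,\q\g)$.
\end{defn}

\begin{lem}\label{lem:theta}
The map $\theta$ induces a homomorphism $G(R,\fa)\to\fa\g/\Gmin(\fa)$ independent of $z$, and $G(R,\Lv)$ is a normal
subgroup of $G(R)$. If $y\in G(R[t])$ satisfies $y(0)=1$ and has tangent $Y$, then
$\theta(y(a))\equiv-aY\pmod{\Gmin(\fa)}$ for all $a\in\fa$.
\end{lem}

\begin{proof}
For $x\in\g$ and $h=1+w$ with $w\in\fa A$ we have
$$
\sigma(h)xh-x=\bigl(xw-\sigma(xw)\bigr)+\sigma(w)xw\in\Gmin(\fa).
$$
Two choices of $z$ differ by an element of $\g$, and $\theta(gh)=\sigma(h)\theta(g)h+\theta(h)$.
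This gives the first claim. For $h\in G(R)$ one has $\theta(h^{-1}gh)=\sigma(h)\theta'(g)h$, where $\theta'$ is defined by
$hzh^{-1}$ instead of $z$. This gives normality. Finally, $\theta(y)\in t\g[t]$ has linear coefficient
$$\sigma(Y)z+zY=-Y+\bigl(zY-\sigma(zY)\bigr),$$
and $a^2\g\subseteq\Gmin(\fa)$.
\end{proof}

The remaining statements of this section concern all types.

\begin{lem}\label{lem:lev}
\begin{enumerate}
\item For a subset $X\subseteq G(R)$ there is a smallest level $\Lv=\lev X$ such that $X\subseteq G(R,\Lv)$.
\item Under a surjection $R\to\ovl R$ the image $\ovl\Lv$ of a level $\Lv$ is a level, and $\lev\ovl X=\ovl{\lev X}$.
In particular, $G(R,\Lv)$ maps into $G(\ovl R,\ovl\Lv)$.
\item Let $R=\bigcup R_i$. For a level $\Lv$ over $R$, its componentwise restriction $\Lv|_{R_i}$ is a level, and
$G(R_i,\Lv|_{R_i})=G(R,\Lv)\cap G(R_i)$. The union of an increasing family of levels $\Lv_i$ over $R_i$ is a level $\Lv$,
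and $G(R,\Lv)=\bigcup G(R_i,\Lv_i)$.
\item If $R$ is finitely generated, then two levels with the same image over every finite local quotient of $R$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi\ne C_\ell$. Then $\lev X=(\fa,\fb)$, where $\fa$ is generated by the values $f(gx-x)$ with $g\in X$, $x\in\g$,
$f\in\g^\vee$, and $\fb$ is generated by $\fa_p$ and those values with $f\in\g^\circ$.
For $\Phi=C_\ell$, the ideal $\fa$ is generated by the values $f(g-1)$ with $g\in X$, $f\in A^\vee$, and $\Gamma$ is
generated by $\Gmin(\fa)$ and the elements $\sigma(w)\theta(g)w$ with $g\in X$, $w\in A$.
These generators are compatible with quotients, whence (i) and (ii).

For (iii), note that each axiom of a level involves finitely many elements at a time, and that~\eqref{eq:coord} may be
tested on finitely many generators defined over $R_i$. In type $C_\ell$ we also use that
$\fa M\cap M_i=(\fa\cap R_i)M_i$ for a projective $R_i$-module $M_i$ and $M=M_i\otimes_{R_i}R$.

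For ideals, (iv) is Krull's intersection theorem. A group $\Gamma$ is a submodule of the finite $R^{[2]}$-module $\g$.
Hence it is the intersection of the groups $\Gamma+\mf n^j\g$, where $j\ge1$ and $\mf n$ runs over the maximal
ideals of $R^{[2]}$. The rings $R/\mf n^jR$ are finite. They are local because $r^2\in R^{[2]}$ for all $r\in R$.
\end{proof}

An \emph{admissible pair} in the sense of Abe consists of an ideal $\fa$ and an additive group $\fb$ with
$\fa_p\subseteq\fb\subseteq\fa$, such that $\fb$ is an ideal if $\Phi\ne C_\ell$, and $r^2\fb\subseteq\fb$ for all $r\in R$
if $\Phi=C_\ell$.

\begin{lem}\label{lem:split}
Let $G$ be split and $p>1$. Then levels correspond bijectively to admissible pairs $(\fa,\fb)$.
A root element $x_\alpha(r)$ lies in $G(R,\Lv)$ if and only if $r\in\fa$ for short $\alpha$, and $r\in\fb$ for long $\alpha$.
\end{lem}

\begin{proof}
Let $\Phi\ne C_\ell$. Up to conjugation $\alpha$ is simple. The coefficient of $h_\alpha$ in
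$x_\alpha(r)e_{-\alpha}-e_{-\alpha}$ is $\pm r$, which proves necessity.
Sufficiency is clear for $r\in\fb$. Let $\alpha$ be short and $r\in\fa$. We have
$x_\alpha(r)-1=\sum_{i\ge1}r^i(\ad e_\alpha)^i/i!$. For $i\ge p$ the coefficient $r^i$ lies in $\fb$.
For $i<p$ the operator $(\ad e_\alpha)^i/i!$ maps $\g$ into $\gs$, since $\gs$ is an ideal and $i!$ is prime to $p$.

Let $\Phi=C_\ell$. The map $x\mapsto Jx$ identifies $\g$ with the symmetric matrices. It turns $\sigma(w)xw$ into
$w^T(Jx)w$, and $w-\sigma(w)$ into $Jw+(Jw)^T$. Taking matrix units for $w$, we find that $\Gamma$ is the set of
symmetric matrices with entries in $\fa$ and diagonal entries in $\fb$, for a unique admissible pair $(\fa,\fb)$.
Conversely, every such set satisfies the axioms. Long root vectors become $\pm E_{ii}$, and short ones become
$\pm(E_{ij}+E_{ji})$ with $i\ne j$. By Lemma~\ref{lem:theta}, $x_\alpha(r)=1+re_\alpha$ lies in $G(R,\Lv)$ if and only if
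$r\in\fa$ and $re_\alpha\in\Gamma$.
\end{proof}

%%==========================================================
\section{Extraction of unipotents over a field of fractions}\label{sec:field}

In this section and the next one, $D$ is a finitely generated domain that is not a field, $K$ is its field of fractions,
and $G$ is an absolutely almost simple $K$-group of $K$-rank $\ge2$. We use the structure theory of~\cite{BT} freely.

The sets $sD$, $0\ne s\in D$, form a base of neighborhoods of zero for a Hausdorff ring topology on $K$.
It induces a topology on the $K$-points of every affine $K$-variety, and morphisms are continuous.
Topological terms refer to this topology unless we say ``Zariski''.
Since $sD$ is infinite, a nonempty open subset of $K^n$ is Zariski dense.

\begin{defn}
A subgroup $H\le G(K)$ is \emph{large} if $H\cap U_P(K)$ is a neighborhood of $1$ in $U_P(K)$ for every parabolic
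$K$-subgroup $P$ of $G$.
\end{defn}

Unipotent radicals are affine spaces and they generate $G$. Hence a large subgroup is Zariski dense.

\begin{prop}\label{prop:large}
A noncentral subgroup $H\le G(K)$ normalized by a large subgroup $\Delta$ is large.
\end{prop}

\begin{proof}
The Zariski closure of $H$ is a smooth noncentral normal subgroup of $G$. So $H$ is Zariski dense.

Let $S$ be any maximal split torus and $\Psi$ its relative root system, which is irreducible of rank $\ge2$.
For $\gamma\in\Psi$ let $U_\gamma$ be the root subgroup with Lie algebra $\g_\gamma\oplus\g_{2\gamma}$.
Every $U_P$ lies in the unipotent radical of a minimal parabolic subgroup. As a variety, the latter is a direct
product of root subgroups for a suitable $S$. Thus it suffices to prove that $H$ contains a neighborhood
of $1$ in each $U_\gamma(K)$. We use descending induction on the length of $\gamma$.

Choose simple roots so that $\gamma$ is dominant, and a simple root $\alpha$ with $(\gamma,\alpha)>0$.
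Let $B$ be the corresponding minimal parabolic subgroup. Let $P=LU_P\supset B$ be the parabolic subgroup such that the
roots of the Levi subgroup $L$ are the roots proportional to $\alpha$.
The group $G_\alpha$ generated by $U_{\pm\alpha}$ is the unique isotropic $K$-simple factor of $[L,L]$.
The subgroup $\Delta\cap G_\alpha(K)$ is Zariski dense in $G_\alpha$.

\emph{Step 1. There is $g_0\in H\cap P(K)$ whose image $l_0\in L(K)$ does not centralize $G_\alpha$.}
Since $H$ is Zariski dense, it contains an element $g=uwu'$ of the open Bruhat cell. Here $u,u'\in U_B(K)$, and
$w\in N_G(S)(K)$ represents the longest element of the Weyl group. Choose $1\ne y\in U_{-\alpha}(K)$ so close to $1$
that $x=uyu^{-1}\in\Delta$. Then $x\in P(K)\sm B(K)$, whereas $g^{-1}xg\in U_B(K)$.
Hence $g_0=g^{-1}x^{-1}gx$ lies in $H\cap P(K)$ but not in $B(K)$.
So $l_0$ is not in $B\cap L$, which is the normalizer of $U_\alpha$ in $L$.

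\emph{Step 2. A representation of $L$.}
For $\delta\in\Psi$ let $h(\delta)$ be the sum of the coefficients of $\delta$ at the simple roots other than $\alpha$.
All coefficients of a dominant root are positive, so $n=h(\gamma)\ge1$. For $j\ge1$ let $U^{(j)}$ be the normal subgroup
of $P$ generated by the $U_\delta$ with $h(\delta)\ge j$. The quotient $V=U^{(n)}/U^{(n+1)}$ is a vector group.
The group $P$ acts on it linearly through $L$, and $V\cong\bigoplus_{h(\delta)=n}\g_\delta$ as an
$L$-module~\cite[Exp.~XXVI, Proposition~2.1]{SGA}. Consider the $K$-subspace
$$
V'=\sum_{g\in H\cap P(K)}(g-1)V .
$$
It is stable under $\Delta\cap G_\alpha(K)$, hence under $G_\alpha$, and $l_0$ acts trivially on $V/V'$.
Therefore $[l_0,G_\alpha]$ acts trivially on $V/V'$. This is a nontrivial smooth connected normal $K$-subgroup of
$G_\alpha$, so it equals $G_\alpha$. Since $(\gamma,\alpha)\ne0$, the maximal subtorus of $S\cap G_\alpha$ acts on
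$\g_\gamma$ by a nontrivial character. Thus $\g_\gamma\subseteq V'$.

\emph{Step 3.}
If a root $\delta$ is not longer than the dominant root $\gamma$, then $\gamma-\delta$ is a nonnegative combination of simple
roots. So all roots $\delta$ with $h(\delta)>n$ are longer than $\gamma$. By induction, $H$ contains a neighborhood of
$1$ in $U^{(n+1)}(K)$.

By Step 2 there are $g_1,\dots,g_r\in H\cap P(K)$ and linear maps $f_i\colon\g_\gamma\to V$ such that
$v=\sum(g_i-1)f_i(v)$ for all $v\in\g_\gamma$. Let $\varsigma\colon V\to U^{(n)}$ be a section which is a morphism of
varieties with $\varsigma(0)=1$. For $u\in U_\gamma(K)$ with image $\bar u\in\g_\gamma\subseteq V$ put
$$
F(u)=\prod_{i=1}^r\bigl[g_i,\varsigma(f_i(\bar u))\bigr].
$$
Then $F(1)=1$ and $uF(u)^{-1}\in U^{(n+1)}(K)$. If $u$ is close to $1$, then all $\varsigma(f_i(\bar u))$ lie in $\Delta$,
so $F(u)\in H$. Moreover, $uF(u)^{-1}$ is close to $1$ and therefore lies in $H$. Hence $u\in H$.
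\end{proof}

\begin{lem}\label{lem:cont}
Let $H\le G(K)$ be large and $e\in E(K)$. Then $[v,e]\in H$ for all $v$ in a neighborhood of $1$ in $G(K)$.
\end{lem}

\begin{proof}
Let $\xi\in G(K[G])$ be the generic element and $P$ a proper parabolic subgroup. Since $E(K[G])$ is normal in $G(K[G])$,
we have $[\xi,e]=u_1\cdots u_r$, where each $u_i$ is a morphism from $G$ to $U_{P^+}$ or $U_{P^-}$.
Put $c_i=u_i(1)$. Then $c_1\cdots c_r=1$, and therefore
$$
[v,e]=\prod_{i=1}^r{}^{c_1\cdots c_{i-1}}\bigl(u_i(v)c_i^{-1}\bigr)\qquad\text{for all }v\in G(K).
$$
Each factor is a continuous function of $v$ with values in a fixed unipotent radical, and equals $1$ at $v=1$.
\end{proof}

\begin{cor}\label{cor:group}
Let $\Delta\le E(K)$ be large, and let $H\le G(K)$ be normalized by $\Delta$.
Then the closure $\ovl H$ of $H$ satisfies $[\ovl H,\Delta]\le H$.
\end{cor}

\begin{proof}
If $H$ is central, then so is $\ovl H$. Otherwise $H$ is large by Proposition~\ref{prop:large}.
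Given $g\in\ovl H$ and $e\in\Delta$, Lemma~\ref{lem:cont} lets us write $g=hv$ with $h\in H$ and $[v,e]\in H$.
Then $[g,e]={}^h[v,e]\cdot[h,e]\in H$.
\end{proof}

%%==========================================================
\section{Inside a representation}\label{sec:linear}

We now prove a linear analog of Corollary~\ref{cor:group}. Fix a large subgroup $\Delta\le G(K)$.
All representations of $G$ are rational and finite dimensional over $K$.

\begin{lem}\label{lem:open}
Let $\pr\colon V\to W$ be a surjection of representations, where $W$ is irreducible and nontrivial.
Let $M\subseteq V$ be a $\Delta$-stable additive subgroup. Then there is a closed subgroup $W'\subseteq W$ containing
$\pr(M)$ such that, for every open subgroup $\Omega\subseteq V$, the group $\pr(M\cap\Omega)$ is a neighborhood of $0$ in $W'$.
\end{lem}

\begin{proof}
Choose a nontrivial cocharacter $\lambda$ of $G$ over $K$. Let $P$ be the associated parabolic subgroup, and put
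$U=U_P(K)$ and $U^-=U_{P^-}(K)$. Let $W=W_{d'}\oplus\dots\oplus W_d$ be the weight decomposition under $\lambda$, with lowest
weight $d'$ and highest weight $d$. Since $U$ and $U^-$ generate a Zariski dense subgroup, they cannot both act trivially.
So $m=d-d'>0$.

We recall why the space of invariants $W^U$ equals $W_d$. It is graded and contains $W_d$.
If $W^U\cap W_i\ne0$, then the Zariski dense set $U^-P(K)$ maps this subspace into $\bigoplus_{j\le i}W_j$,
and irreducibility gives $i=d$. Applying this to the dual of $W$, we get $\mathcal IW=\bigoplus_{j>d'}W_j\ne0$,
where $\mathcal I$ is the augmentation ideal of the group ring $\Z U$.

The ideal $\mathcal I$ acts nilpotently on $W$. Let $\mathcal I^n$, $n\ge1$, be its last power that acts nontrivially,
and pick $\sum n_ju_j\in\mathcal I^n$ acting by a nonzero operator $\phi$. Then $\phi$ kills $\mathcal IW$ and has image in
$W^U$. Thus $\phi$ is homogeneous of degree $m$. For $t\in K$ put
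$$
\phi_t=\sum n_j\,\lambda(t)u_j\lambda(t)^{-1}\in\Z U,
$$
where the morphisms $t\mapsto\lambda(t)u_j\lambda(t)^{-1}$ are extended to $t=0$ by the value $1$.
The element $\phi_t$ acts on $W$ as $t^m\phi$. It lies in $\Z\Delta$ for $t$ close to $0$.
Since $\sum n_j=0$, we also have $\phi_tv\to0$ as $t\to0$, for each $v\in V$.

Let $k$ be the field of fractions of $D_0=D^{[m]}$. As $D$ is finite over $D_0$, the extension $K/k$ is finite.
The $D$-span of a $K$-basis of $W$ and the $D_0$-span of a $k$-basis of $W$ are finite $D_0$-modules spanning $W$ over $k$.
So each of them contains a nonzero multiple of the other. It follows that every $k$-subspace of $W$ is closed,
and that for any $k$-basis $w_1,\dots,w_r$ of this subspace the groups $\sum s^mD_0w_i$, $0\ne s\in D$,
form a base of neighborhoods of $0$ in it. Let $W'$ be the $k$-span of $\pr(M)$.

Let $\mathcal A\subseteq\End_K(W)$ be the $k$-span of the image of $\Delta$. It is a finite dimensional $k$-algebra
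containing $\phi$. If $\mathcal B$ is a nonzero two-sided ideal of $\mathcal A$, then $\mathcal BW$ is a nonzero
$\Delta$-stable $K$-subspace. As $\Delta$ is Zariski dense, $\mathcal BW=W$. So a product of nonzero ideals of $\mathcal A$
is nonzero, and hence $\mathcal A$ is simple. In particular, $\mathcal A\phi\mathcal A=\mathcal A$ and $W'=\mathcal A\phi W'$.

Consequently $W'$ has a $k$-basis of the form $w_i=e_i\phi\pr(v_i)$ with $e_i\in\Delta$ and $v_i\in M$.
For a suitable $s\ne0$ and all $t\in sD$ we have $e_i\phi_tv_i\in M\cap\Omega$, and this vector projects to $t^mw_i$.
Therefore $\pr(M\cap\Omega)$ contains $\sum s^mD_0w_i$.
\end{proof}

\begin{prop}\label{prop:linear}
Suppose that $\Delta$ is perfect. Let $M$ be a $\Delta$-stable additive subgroup of a representation $V$, and $\ovl M$ its closure.
Then $\Delta$ acts trivially on $\ovl M/M$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. Let $V'$ be a maximal proper subrepresentation, $\pr\colon V\to W=V/V'$ the projection,
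and $M'=M\cap V'$. By induction, $\Delta$ acts trivially on $\ovl{M'}/M'$, and hence on $(M+\ovl{M'})/M$.

Suppose that $W$ is trivial. For $e\in\Delta$ we have $(e-1)M\subseteq M'$, so $(e-1)\ovl M\subseteq\ovl{M'}$.
Thus $\Delta$ acts trivially on both factors of the series $M\subseteq M+\ovl{M'}\subseteq\ovl M$.
Its action on $\ovl M/M$ then factors through an abelian group, and so is trivial.

Suppose that $W$ is nontrivial. We show that $\ovl M=M+\ovl{M'}$. Take $W'$ from Lemma~\ref{lem:open}, a vector
$v\in\ovl M$, and an open subgroup $\Omega\subseteq V$. Then $\pr(v)\in W'$. If $v_1\in M$ is close enough to $v$, then
$v-v_1\in\Omega$ and $\pr(v-v_1)\in\pr(M\cap\Omega)$. Hence
$$v\in M+(V'\cap\Omega).$$
In particular, after subtracting an element of $M$ we may assume that $v\in V'$.
The same inclusion then gives $v\in M'+\Omega$ for every $\Omega$, that is, $v\in\ovl{M'}$.
\end{proof}

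%%==========================================================
\section{Reduction to finite rings}

In this section $R$ and $G$ are as in Theorem~\ref{thm:closed}.

\begin{lem}\label{lem:Elarge}
Let $\p$ be a nonmaximal prime ideal of $R$, and let $K$ be the field of fractions of $D=R/\p$.
Then $E'(D)$ is a large perfect subgroup of $G(K)$, contained in $E(K)$.
\end{lem}

\begin{proof}
The groups $G(D,sD)$, $0\ne s\in D$, form a base of neighborhoods of $1$ in $G(K)$. In particular, $G(D)$ is large.
Its normal subgroup $E'(D)$ is perfect by Theorem~\ref{thm:E}. It is nontrivial, since it maps onto $E'(D/\m)\ne1$ for
a maximal ideal $\m$. So it is noncentral, and Proposition~\ref{prop:large} applies.
\end{proof}

\begin{prop}\label{prop:step}
Suppose that $R$ is infinite. Let $H\le G(R)$ be normalized by $E'(R)$. If $g\in H\cdot G(R,I)$ for every nonzero
ideal $I$, then $[g,E'(R)]\le H$.
\end{prop}

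\begin{proof}
Since $R$ is infinite, it has a minimal prime $\p$ that is not maximal. Minimal primes are associated,
so $\p$ is the annihilator of some $c\in R$. Let $D$ and $K$ be as in Lemma~\ref{lem:Elarge}.
Recall that $E'(R)$ maps onto $E'(D)$.

By~\eqref{eq:comm} we may multiply $g$ on the left by an element of $H$. So we may assume that $g\in G(R,cR)$.
Put $H_0=H\cap G(R,cR)$. For $s\in R\sm\p$ the ideal $scR$ is nonzero, whence
\begin{equation}\label{eq:approx}
g\in H_0\cdot G(R,scR)\qquad\text{for all }s\in R\sm\p .
\end{equation}

Suppose that $c\notin\p$. Then $cR\cap\p=0$, so $G(R,cR)$ embeds into $G(K)$. By~\eqref{eq:approx} the image of $g$
lies in the closure of the image of $H_0$. By Corollary~\ref{cor:group}, the image of $[g,E'(R)]$ lies in the image of $H_0$.
Both groups are contained in $G(R,cR)$, so $[g,E'(R)]\le H_0$.

Suppose that $c\in\p$. Then $c^2=0$, and
$$G(R,cR)\cong\g\otimes_RcR\cong\g\otimes_RD\subseteq\g\otimes_RK.$$
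Under this identification, conjugation by $G(R)$ becomes the adjoint action of $G(D)$, and $G(R,scR)$ becomes
$s(\g\otimes_RD)$. By~\eqref{eq:approx} the vector $g$ lies in the closure of $H_0$.
Proposition~\ref{prop:linear} gives $[g,E'(R)]\le H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:closed}$]
Assume that the conclusion fails. Choose an ideal $I$ maximal with the property $[g,E'(R)]\not\le H\cdot G(R,I)$.
Since $E'(R)\to E'(R/I)$ is surjective, we may replace $R$ by $R/I$, and $g$ and $H$ by their images.
Now $[g,E'(R)]\not\le H$, but $[g,E'(R)]\le H\cdot G(R,I')$ for every nonzero ideal $I'$.

If $R$ is finite, then $g\in H$ by hypothesis, which is a contradiction. If $R$ is infinite, then
Proposition~\ref{prop:step} applies to every element of $[g,E'(R)]$. By Lemma~\ref{lem:perfect} we get
$$[g,E'(R)]=\bigl[[g,E'(R)],E'(R)\bigr]\le H,$$
again a contradiction.
\end{proof}

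%%==========================================================
\section{Proof of the normal structure theorem}

From now on we assume (P). Until the proof of Theorem~\ref{thm:main} the group $G$ is simply connected.
Thus $E(R,\Lv)=[G(R,\Lv),E(R)]$. This group is $E(R)$-perfect and is contained in $G(R,\Lv)$.

We start with a finite local ring $R$. Then $G$ contains $(\mathbb G_m)^2$ and has a proper parabolic subgroup $P$.
If $p>1$, then $G$ is split by Lang's theorem and Hensel's lemma, since $\Phi$ has no diagram automorphisms.
Define the \emph{root elements of level} $\Lv$ to be the elements $x_\alpha(r)\in G(R,\Lv)$ if $p>1$,
and the elements of $U_{P^\pm}(\q)$ if $p=1$ and $\Lv=\Lv_\q$.
Let $F(\Lv)$ be their normal closure in $E(R)$. In view of Lemma~\ref{lem:split}, the known results take the following form.

\begin{thm}\label{thm:known}
Let $R$ be a finite local ring. For every subgroup $H\le G(R)$ normalized by $E(R)$ there is a unique level $\Lv$
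such that $[H,E(R)]\le F(\Lv)\le H$.
\end{thm}

For $p>1$ this is Abe's theorem on admissible pairs~\cite{Abe69,AS,Abe89}; see also~\cite{HPV}.
For $p=1$ it is~\cite[Theorem~1.1]{SS} combined with the formula $[C(R,\q),E(R)]=E_P(R,\q)$ proved in the same paper.

\begin{cor}\label{cor:finite}
Let $R$ be a finite local ring. Then $E(R,\Lv)=F(\Lv)$ and $\lev F(\Lv)=\Lv$ for every level $\Lv$.
Every $E(R)$-perfect subgroup is of this form.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:known}, every $E(R)$-perfect subgroup is some $F(\Lv)$.
In particular, $[F(\Lv),E(R)]=F(\Lv')$ for some $\Lv'$. Uniqueness for $H=F(\Lv)$ gives $\Lv'=\Lv$,
so $F(\Lv)$ is $E(R)$-perfect. The equality $\lev F(\Lv)=\Lv$ follows from Lemma~\ref{lem:split} for $p>1$.
For $p=1$ it holds because $U_P$ meets $Z(G)$ trivially.
Finally, $E(R,\Lv)$ contains $[F(\Lv),E(R)]=F(\Lv)$, and it equals some $F(\Lv'')$ contained in $G(R,\Lv)$. So $\Lv''=\Lv$.
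\end{proof}

The next lemma shows that the congruence subgroups over $R$ are big enough.

\begin{lem}\label{lem:lift}
Let $R$ be finitely generated, $\Lv$ a level, and $\ovl R=R/I$ a finite local ring.
Then every root element of level $\ovl\Lv$ lifts to $G(R,\Lv)$.
\end{lem}

\begin{proof}
Let $p=1$ and $\Lv=\Lv_\q$. Identify $U_{P^\pm}$ over $\ovl R$ with an affine space so that $1$ is the origin.
Its generic point lies in $E(\ovl R[t_1,\dots,t_n])$, and therefore lifts to some $y\in E(R[t_1,\dots,t_n])$.
Multiplying by $y(0)^{-1}$, we may assume that $y(0)=1$. The elements $y(c)\in G(R,\q)$ with $c\in\q^n$ are the required lifts.

Let $p>1$. By a \emph{curve} we mean an element $y\in E(R[t])$ with $y(0)=1$. As above, every curve over a quotient of $R$
lifts to a curve over $R$. The tangents of curves form a submodule of $\g$, since we can multiply curves and substitute $rt$ for $t$.
Modulo a maximal ideal, $G$ is split and this submodule contains $e_\alpha$ and
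$x_\alpha(1)e_{-\alpha}=e_{-\alpha}\pm h_\alpha\pm e_\alpha$ for all $\alpha$. These vectors span the Lie algebra,
because $G$ is simply connected. By Nakayama's lemma, every element of $\g$ is the tangent of a curve.

Fix a root $\alpha$ of $G_{\ovl R}$ and a lift $Y\in\g$ of $e_\alpha$. Then $x_\alpha(t)$ lifts to a curve $y$ with tangent $Y$.
Indeed, take any lift $y_0$, with tangent $Y_0$, and write $Y-Y_0=\sum c_jY_j$ with $c_j\in I$.
Put $y(t)=y_0(t)\prod y_j(c_jt)$, where $y_j$ is a curve with tangent $Y_j$.

Suppose that $\Phi\ne C_\ell$ and $\Lv=(\fa,\fb)$. For $b\in\fb$ the element $y(b)\in G(R,\Lv)$ lifts $x_\alpha(\bar b)$.
Let $\alpha$ be short and $a\in\fa$. Choose $Y\in\gs$, so that $\ad Y$ maps $\g$ into $\gs$.
If $p=2$, then $y(a)$ acts on $\g$ as $1+a\ad Y$ modulo $a^2\in\fb$. So it lies in $G(R,\Lv)$.
If $p=3$, then $y(a)y(-a)^{-1}$ acts as
$$1+2a\ad Y+2a^2(\ad Y)^2$$
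modulo $a^3\in\fb$. So it lies in $G(R,\Lv)$, and it lifts $x_\alpha(2\bar a)$.
Since $3a\in\fb$, the element $x_\alpha(\bar a)$ lifts as well.

Suppose that $\Phi=C_\ell$ and $\Lv=(\fa,\Gamma)$. A root element of level $\ovl\Lv$ has the form $x_\alpha(\bar a)$,
where $a\in\fa$ and $\bar ae_\alpha$ is the image of some $\gamma\in\Gamma$. Then
$\gamma-aY\in\fa\g\cap I\g=(\fa\cap I)\g$. Write $\gamma-aY=\sum a_jY_j'$ with $a_j\in\fa\cap I$, and let $y_j'$ be a curve
with tangent $Y'_j$. The element $g=y(a)\prod y'_j(a_j)\in G(R,\fa)$ lifts $x_\alpha(\bar a)$.
By Lemma~\ref{lem:theta}, $\theta(g)\equiv-\gamma$ modulo $\Gmin(\fa)$. Hence $g\in G(R,\Lv)$.
\end{proof}

\begin{prop}\label{prop:bijection}
For any ring $R$, the maps $\Lv\mapsto E(R,\Lv)$ and $N\mapsto\lev N$ are mutually inverse bijections between levels and
$E(R)$-perfect subgroups of $E(R)$.
\end{prop}

\begin{proof}
Assume first that $R$ is finitely generated. Let $\Lv$ be a level and $\ovl R$ a finite local quotient of $R$.
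By Lemma~\ref{lem:lift}, the image of $G(R,\Lv)$ lies between $F(\ovl\Lv)$ and $G(\ovl R,\ovl\Lv)$.
By Corollary~\ref{cor:finite}, the image of $E(R,\Lv)$ is then $F(\ovl\Lv)$, which has level $\ovl\Lv$.
Parts (ii) and (iv) of Lemma~\ref{lem:lev} give $\lev E(R,\Lv)=\Lv$.

Let $N$ be $E(R)$-perfect and $\Lv=\lev N$. Then $N=[N,E(R)]\le E(R,\Lv)$. Consider a finite quotient
$\ovl R=\prod\ovl R_j$ of $R$, with local factors $\ovl R_j$, and let $\Lv_j$ be the image of $\Lv$ over $\ovl R_j$.
The image $\ovl N$ of $N$ is an $E(\ovl R)$-perfect subgroup of $E(\ovl R)=\prod E(\ovl R_j)$.
So it is the product of its projections. By Lemma~\ref{lem:lev}(ii) and Corollary~\ref{cor:finite}, these projections
are the groups $E(\ovl R_j,\Lv_j)$. Hence $\ovl N$ contains the image of $E(R,\Lv)$. As this holds for every $\ovl R$,
Theorem~\ref{thm:closed} yields
$$E(R,\Lv)=[E(R,\Lv),E(R)]\le N.$$

In general, write $R=\bigcup R_i$ and use Lemma~\ref{lem:lev}(iii). If $E(R,\Lv)\le G(R,\Lv')$, then
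$E(R_i,\Lv|_{R_i})\le G(R_i,\Lv'|_{R_i})$, so $\Lv|_{R_i}\subseteq\Lv'|_{R_i}$ for all $i$. Therefore $\lev E(R,\Lv)=\Lv$.
An $E(R)$-perfect subgroup $N$ is the directed union of the $E(R_i)$-perfect subgroups $N_i=[N\cap G(R_i),E(R_i)]$.
The levels $\Lv_i=\lev N_i$ increase, and $N_i=E(R_i,\Lv_i)$. For $\Lv=\bigcup\Lv_i$ we obtain
$E(R,\Lv)=\bigcup E(R_i,\Lv_i)=N$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Now $G$ is reductive. Write $\wt E=\wt E(R)$ and $\wt E(R,\Lv)=[\wt G(R,\Lv),\wt E]$. For $X\subseteq G(R)$ we have
$\pi[X,\wt E]=[X,E(R)]$, and for $x\in\wt G(R)$ the element $\pi(x)$ acts on $\wt E$ as conjugation by $x$.
By Lemma~\ref{lem:perfect},
$$
C(R,\Lv)=\{g\in G(R)\mid[g,\wt E]\le\wt E(R,\Lv)\}.
$$
This is a subgroup, because $[gh,e]=[g,h(e)][h,e]$ for $e\in\wt E$. It contains $E(R,\Lv)$.
Since $\wt E(R,\Lv)$ is $\wt E$-perfect, we get
\begin{equation}\label{eq:sandwich}
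[H,\wt E]=\wt E(R,\Lv)\qquad\text{whenever }E(R,\Lv)\le H\le C(R,\Lv).
\end{equation}
Applying $\pi$, we obtain (i) and see that every such $H$ is normalized by $E(R)$.
The level is unique by~\eqref{eq:sandwich} and Proposition~\ref{prop:bijection}.

Conversely, let $H$ be normalized by $E(R)$. By Lemma~\ref{lem:perfect} and Proposition~\ref{prop:bijection},
$[H,\wt E]=\wt E(R,\Lv)$ for some level $\Lv$. Then $H\le C(R,\Lv)$ and $E(R,\Lv)=[H,E(R)]\le H$. This proves (ii).

Let $\Lv=\Lv_\q$. The group $\wt G(R,\Lv)$ contains $\wt G(R,\q)$ and is central modulo $\q$.
By Lemma~\ref{lem:perfect}, $\wt E(R,\Lv)=[\wt G(R,\q),\wt E]$. So $g\in C(R,\Lv)$ if and only if the image of $g$ acts
trivially on $\wt E(R/\q)$. By Lemma~\ref{lem:center} this means that $g\in C(R,\q)$. Further,
$$E(R,\Lv)\le[G(R,\q),E(R)]\le[C(R,\Lv),E(R)]=E(R,\Lv).$$

Finally, let $P$ be a proper parabolic subgroup. We use Stein's doubling~\cite{Stein}. Put $R'=R\times_{R/\q}R$, and let
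$N$ be the kernel of the first projection $E(R')\to E(R)$. The diagonal gives $E(R')=N\rtimes E(R)$.
Hence $N$ is the normal closure of the groups $U_{P^\pm}(0\times\q)$, and its second projection is $E_P(R,\q)$.
Since $E(R')$ is perfect, $N=[N,E(R')]$. Therefore $E_P(R,\q)\le[G(R,\q),E(R)]$.
Conversely, for $g\in G(R,\q)$ and $e\in E(R)$ the commutator of $(1,g)\in G(R')$ with $(e,e)\in E(R')$ lies in $N$.
So $[g,e]\in E_P(R,\q)$. This proves (iii).
\end{proof}

\begin{rem}
Let $G$ be any reductive group scheme with a strictly proper parabolic subgroup, such that for each maximal ideal $\m$
every nontrivial semisimple normal subgroup of $G_{R_\m}$ contains $(\mathbb G_m)^2$. Then $\wt G$ is a finite product of
Weil restrictions of groups $G_j$ with irreducible root systems, defined over finite \'etale $R$-algebras
$R_j$~\cite[Exp.~XXIV, \S5]{SGA}. The group $\wt E(R)$ is the product of their elementary subgroups.
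Suppose that each $G_j$ satisfies (P) over $R_j$. An $\wt E(R)$-perfect subgroup is the product of its projections.
So the proof above gives parts (i) and (ii) of Theorem~\ref{thm:main} for $G$, with a level now being a tuple of levels
of the groups $G_j$.
\end{rem}

%%==========================================================
\end{document}
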